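\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sing}{\mathfrak S}

\title[The values of Erd\H{o}s's function $w_1(n)$]{On the number of values of Erd\H{o}s's function $w_1(n)$ and of its second iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w(n)=\sum_{p^j\parallel n}n/p^j$, and let $V(x)$ count the distinct values of $w(n)$ for $n\le x$. Answering a question of Erd\H{o}s, Campbell recently proved that $\liminf V(x)/x>0$, and stated the lower bound $3\times10^{-20}$. We determine $V(x)$ within a factor of eight: $0.06x<V(x)<0.48x$ for all large $x$. We also show that $w$ takes $\gg x$ values on \emph{every} set of $\gg x$ integers $n\le x$ having a prime factor above $\sqrt x$. From this we deduce that $w(w(n))$ takes $\gg x$ values for $n\le x$.
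\end{abstract}

\maketitle

\section{Introduction and background}
For a positive integer $n$ and a real $x\ge1$, put
\[
 w(n)=\sum_{p^j\parallel n}\frac n{p^j},\qquad V(x)=|\{w(n):n\le x\}|.
\]
Erd\H{o}s considered $w=w_1$ and its iterates in 1980, and asked whether $V(x)=o(x)$; see \cite[p.~64]{Guy}. Campbell \cite{Campbell} proved that $V(x)\gg x$. He stated, without details, that his construction gives $\liminf V(x)/x>3\times10^{-20}$. He noted the trivial upper bound $1$, and asked for meaningful estimates. We know of no later improvement. Our main result, Theorem~\ref{thmmain}, is that
\[
 0.06<\liminf_{x\to\infty}\frac{V(x)}x\le\limsup_{x\to\infty}\frac{V(x)}x<0.48.
\]

Campbell constructs one set of integers on which $w$ takes many values. Theorem~\ref{thmsubsets} shows that any positive proportion of the integers $n\le x$ with a prime factor above $\sqrt x$ will do. In particular, so will any set of lower density greater than $1-\log2$. This is a partial analogue for $w$ of the conjecture of Erd\H{o}s, Granville, Pomerance, and Spiro \cite{EGPS} that preimages of sets of density zero under $\sigma(n)-n$ have density zero. Theorem~\ref{thmiterate} extends Campbell's theorem to the second iterate:
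\[
 |\{w(w(n)):n\le x\}|\gg x.
\]
We do not settle Campbell's further question of whether $V(x)/x$ converges.

\subsection{Brief outline}
We write $n=ap$ with $p$ a large prime, and we bound the number of solutions of $w(ap)=w(bq)$, an equation linear in $p$ and $q$. This is the scheme of \cite{Campbell}, and it was used earlier by Luca and Pomerance \cite{LP} for $\sigma(n)-n$. Two further ingredients are needed.

The first is a moment bound for $\gcd(w(a),w(b),a-b)$. Campbell proves such a bound for $a,b\le x^{0.054}$ of a special shape. Lemma~\ref{lemgcd} gives one for all $a,b\le\sqrt x$ outside a set of arbitrarily small logarithmic density. Large common divisors are handled with the help of a small prime factor of $a$ and a vanishing determinant.

The second is a sharper sieve bound. In Lemma~\ref{lemsieve}, an average over $a$ lets us sift $q$ to level almost $\sqrt x/b$, beyond the level $\sqrt{x/a}/b$ that corresponds to the Bombieri--Vinogradov range. We then average the singular series using the limiting law of $(n,w(n))$. The same law gives the upper bound for $V(x)$.

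\section{Preliminaries}\label{secprelim}
Throughout, $x$ is large, $L=\log x$, and $f(n)=w(n)/n$. The letters $\ell,p,q,r,s$ denote primes, and $P(n)$ is the largest prime factor of $n$. The \emph{$z$-smooth part} of $n$ is its largest divisor composed of primes at most $z$. We use the prime number theorem, Mertens' estimates, and the divisor bound freely. For the Bombieri--Vinogradov theorem, Siegel's theorem, and the classical zero-free region, see \cite{IK}.

The \emph{Brun--Titchmarsh inequality} \cite{MV} states that $\pi(y;k,a)\le 2y/(\varphi(k)\log(y/k))$ for $y>k$. By partial summation,
\begin{equation}\label{BT}
 \sum_{\substack{y<p\le y'\\p\equiv a\bmod k}}\frac1p\ll\frac1{\varphi(k)}\log\frac{2\log y'}{\log y}\qquad(2\le y<y',\ k\le\sqrt y).
\end{equation}

We need three sieve results. First, let $A,B,h$ be pairwise coprime positive integers. The integer solutions of $BY=AX+h$ have the form $(X_0+Bj,Y_0+Aj)$. By \emph{Brun's sieve} \cite[Theorem~2.2]{HR}, the number of $j$ in an interval of length $K\ge2$ for which both coordinates are primes exceeding $\sqrt K$ is
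\begin{equation}\label{Brun}
 \ll\frac{ABh}{\varphi(ABh)}\,\frac K{(\log K)^2}.
\end{equation}

Second, let $\mathcal P$ be a set of primes below $\sqrt D$, and let $\gamma$ be multiplicative with $0\le\gamma(\ell)\le\min(\frac12,\frac1{\ell-1})$ on $\mathcal P$. The \emph{linear sieve} \cite[Chapters~11--12]{FI} provides weights $|\lambda_d|\le1$, supported on squarefree $d\le D$ composed of primes in $\mathcal P$, such that $\lambda_1=1$, $\sum_{d\mid n}\lambda_d\ge0$ for all $n$, and
\begin{equation}\label{linear}
 \sum_d\lambda_d\gamma(d)\le\frac{2+o(1)}{\log D}\prod_{\ell<\sqrt D}\Big(1-\frac1\ell\Big)^{-1}\prod_{\ell\in\mathcal P}(1-\gamma(\ell))
\end{equation}
uniformly as $D\to\infty$.

Third, for complex numbers $c_n$ supported on an interval of length $Y\ge1$, the \emph{large sieve} \cite[Chapter~7]{IK} gives
\begin{equation}\label{large}
 \sum_{k\le K}\ \sum_{\substack{v\bmod k\\\gcd(v,k)=1}}\Big|\sum_nc_ne^{2\pi ivn/k}\Big|^2\ll(Y+K^2)\sum_n|c_n|^2.
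\end{equation}

Let $N(\sigma,T,\chi)$ count the nontrivial zeros $\rho$ of the Dirichlet $L$-function of $\chi$ with $\Re\rho\ge\sigma$ and $|\Im\rho|\le T$. For $\frac12\le\sigma\le1$ and $T\ge2$, \emph{Montgomery's density estimates} \cite[Theorems~12.1 and~12.2]{Montgomery} imply
\begin{align}
 \sum_{\chi\bmod k}N(\sigma,T,\chi)&\ll(kT)^{5(1-\sigma)/2}(\log kT)^{14},\label{dens1}\\
 \sum_{k\le K}\ \sum_{\substack{\chi\bmod k\\\text{primitive}}}N(\sigma,T,\chi)&\ll(K^2T)^{5(1-\sigma)/2}(\log KT)^{14}.\label{dens2}
\end{align}

Finally, by \emph{Hal\'asz's theorem} \cite[Chapter~III.4]{Tenenbaum}, a multiplicative function $\phi$ with $|\phi|\le1$ has mean value zero if $\sum_p(1-\Re(\phi(p)p^{-it}))/p$ diverges for every real $t$.

\section{Main construction}
The following identities are immediate from the definition of $w$; see \cite[Lemmas~1 and~2]{Campbell}:
\begin{equation}\label{basic}
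 \gcd(n,w(n))=1,\qquad w(uv)=u\,w(v)+v\,w(u)\quad\text{if }\gcd(u,v)=1.
\end{equation}
In particular, $w(ap)=w(a)p+a$ if $p\nmid a$. Also, for any $k$, the congruence $w(a)X+a\equiv0\pmod k$ has at most one solution modulo $k$.

\subsection{The limiting law}
For each prime $\ell$, let $j_\ell$ take the value $j\ge0$ with probability $(1-1/\ell)\ell^{-j}$. Let $u_\ell$ be uniform on $\Z_\ell^\times$, and let $\xi_\ell$ be uniform on $\Z_\ell$. Take all these variables independent, and put
\[
 \mathbf a=(\ell^{j_\ell}u_\ell)_\ell,\qquad\mathbf w=(u_\ell+\ell^{j_\ell}\xi_\ell)_\ell,\qquad F=\sum_{\ell:\,j_\ell\ge1}\ell^{-j_\ell}.
\]
The contribution of $\ell$ to $F$ has mean $1/(\ell(\ell+1))$, and
\begin{equation}\label{meanF}
 \E F=\sum_\ell\frac1{\ell(\ell+1)}=0.33022\ldots.
\end{equation}

\begin{lemma}\label{lemlaw}
If $n$ is uniform among the integers in $[1,y]$, then $(f(n),n,w(n))$ converges in law to $(F,\mathbf a,\mathbf w)$ in $\mathbb R\times(\prod_\ell\Z_\ell)^2$ as $y\to\infty$.
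\end{lemma}

\begin{proof}
Fix $z$ and a power $M$ of $\prod_{\ell\le z}\ell$. For a character $\chi$ and a residue $h$ modulo $M$, the function $\chi(m)e^{2\pi ihw(m)\overline m/M}$ is multiplicative, where $\overline m$ is the inverse of $m$ modulo $M$. Its value at $p$ is $\chi(p)e^{2\pi ih\overline p/M}$. If this equals $1$ on all reduced classes, then the class $1$ gives $h=0$, and so $\chi$ is principal. In every other case, the prime number theorem in progressions and Hal\'asz's theorem show that the mean value is zero. Hence, for $m$ coprime to $M$, the pair $(m,w(m))$ is equidistributed in $(\Z/M)^\times\times\Z/M$.

Now fix the $z$-smooth part $c$ of $n=cm$. For $\ell\le z$ with $\ell^j\parallel c$, put $u=n/\ell^j$. By \eqref{basic}, the pairs $(u,w(u))$ are asymptotically uniform in $\Z_\ell^\times\times\Z_\ell$, and independent for different $\ell$. We have $w(n)=u+\ell^jw(u)$ if $j\ge1$, and $w(n)=w(u)$ if $j=0$. In both cases this gives the stated law at $\ell$. Finally, $f(n)-f(c)$ is nonnegative and has mean $O(1/z)$ over $n\le y$.
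\end{proof}

\subsection{Regular integers}
Fix $0<\varepsilon<1/100$, and put $y_j=x^{\varepsilon^j}$, so that $y_j\ge y_{j+1}^{100}$. Call $a$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $a\le x^{1/2-\varepsilon}$, $\varepsilon\le f(a)\le1/\varepsilon$, and $\sum_{\ell\mid w(a)}1/\ell\le1/\varepsilon$.
\item[(R2)] $a$ has a prime factor in each of $(y_2,y_1]$, $(y_4,y_3]$, $(y_8,y_7]$, and $(y_{10},y_9]$, and $\ell^2\nmid a$ for all $\ell>y_{10}$.
\item[(R3)] The $y_6$-smooth part of $a$ is at most $y_5$.
\end{enumerate}
If $a$ satisfies (R2), write $a=cs$ with $s\in(y_2,y_1]$. For fixed $c$, the condition $k\mid w(a)$ puts $s$ in one class modulo $k$. Using \eqref{BT} or a trivial estimate, we obtain
\begin{equation}\label{divides}
 \sum_{\substack{a\le x\text{ with (R2)}\\k\mid w(a)}}\frac1a\ll
 \begin{cases}L\log(1/\varepsilon)/\varphi(k)&\text{if }k\le y_6,\\ L/y_2+L^2/k&\text{for all }k.\end{cases}
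\end{equation}

\begin{lemma}\label{lemregular}
For $x>x_0(\varepsilon)$, the sum of $1/a$ over the irregular $a\le\sqrt x$ is $O(L/\log(1/\varepsilon))$, with an absolute constant.
\end{lemma}

\begin{proof}
If $f(a)<\varepsilon$, then no prime $\ell\le1/\varepsilon$ divides $a$ exactly once. An Euler product bounds the contribution of these $a$ by $O(L/\log(1/\varepsilon))$. In the same way, the $a$ with no prime factor in a given interval $(y_{j+1},y_j]$ contribute $O(\varepsilon L)$. So do the $a>x^{1/2-\varepsilon}$, while multiples of squares of primes above $y_{10}$ contribute $o(L)$.

The other conditions follow from Markov's inequality. With weights $1/a$, the sum of $f(a)$ is $O(L)$, and the sum of the logarithm of the $y_6$-smooth part is $O(L\log y_6)$. By \eqref{divides}, the sum of $\sum_{\ell\mid w(a)}1/\ell$ over the $a$ satisfying (R2) is $O(L\log(1/\varepsilon))$. Here we use that primes $\ell>y_6$ add only $o(1)$ to each inner sum.
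\end{proof}

From now on, implied constants may depend on $\varepsilon$. A \emph{pair} will mean two regular integers $a>b$. For a pair, write
\[
 g=\gcd(w(a),w(b)),\qquad A=\frac{w(a)}g,\qquad B=\frac{w(b)}g,\qquad h=\frac{a-b}g.
\]
The pair is \emph{admissible} if $A,B,h$ are pairwise coprime integers with even product. Put
\[
 \Sing(a,b)=g\prod_{\ell\mid ABh}\frac\ell{\ell-1}\prod_{\ell\nmid ABh}\Big(1-\frac1{(\ell-1)^2}\Big)
\]
for admissible pairs, and $\Sing(a,b)=0$ otherwise. The \emph{weight} of a set of pairs is the sum of $1/(abL^2)$ over its elements.

\begin{lemma}\label{lemgcd}
Let $\delta=\varepsilon^{11}$. Then
\begin{equation}\label{moment}
 \sum_{(a,b)\text{ admissible}}\frac{g^{1+\delta}}{ab}\ll L^2.
\end{equation}
Moreover, for every set $\mathcal B$ of pairs of weight at most $\eta\le1$,
\begin{equation}\label{UI}
 \sum_{(a,b)\in\mathcal B}\frac{\Sing(a,b)}{ab}\ll\eta^{\delta/3}L^2.
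\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, $g$ is coprime to $ab$. We divide the sum in \eqref{moment} into three parts.

\emph{Case 1: $g\le y_6$.} Fix $g$ and $b$, and write $a=urs$ with $r\in(y_4,y_3]$ and $s\in(y_2,y_1]$. For fixed $u$, the congruences
\[
 urs\equiv b,\qquad w(u)rs+u(r+s)\equiv0\pmod g
\]
determine $rs$ and $r+s$ modulo $g$. Thus $r$ is a root of a fixed monic quadratic modulo $g$, and $r$ determines $s$ modulo $g$. Modulo $\ell^j$, a monic quadratic with a root splits into linear factors, one of which is divisible by $\ell^{\lceil j/2\rceil}$ at any root. So there are at most $2^{\omega(g)}\sqrt g$ roots modulo $g$, where $\omega$ counts distinct prime factors. By \eqref{BT}, the sum of $1/a$ is $\ll L2^{\omega(g)}\sqrt g/\varphi(g)^2$. Summing over $b$ with \eqref{divides}, we get a total of
\[
 \ll L^2\sum_g\frac{2^{\omega(g)}g^{3/2+\delta}}{\varphi(g)^3}\ll L^2.
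\]

\emph{Case 2: $y_6<g\le a/y_5$.} We first find a factorization $a=urv$ into pairwise coprime factors, with $r$ prime, such that
\begin{equation}\label{urv}
 y_{10}<r\le y_7,\qquad r^4w(v)\le\varepsilon^{-6}g,\qquad rv\ge gy_{10}.
\end{equation}
Choose prime factors $r_1\in(y_{10},y_9]$ and $r_2\in(y_8,y_7]$ of $a$. Let $q_1>q_2>\cdots$ be the prime factors of $a$ above $y_6$. There are at most $\varepsilon^{-6}$ of them, and by (R2) and (R3) their product is at least $g$. Put $v_j=q_1\cdots q_j$ and $v_0=1$, so that $w(v_j)\le\varepsilon^{-6}v_{j-1}$. Take the least $j$ with $v_j\ge g$. If $v_{j-1}\le g/r_1^4$, then $(r,v)=(r_1,v_j)$ satisfies \eqref{urv}. Otherwise $j\ge2$, and $(r,v)=(r_2,v_{j-1})$ satisfies \eqref{urv}, because $v_{j-2}\le g/y_6\le g/r_2^4$ and $r_2\ge r_1^5$.

Now fix $b$, $g$, $u$, and a dyadic interval $(R,2R]$. We claim that only $O(L)$ primes $r$ in this interval occur. For each one that occurs, choose a corresponding $v$ and put $z_r=w(v)$. Multiplying $w(a)\equiv0$ by $ur$, and using $urv\equiv b$, gives
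\begin{equation}\label{collinear}
 u^2r^2z_r\equiv-b\,(r\,w(u)+u)\pmod g.
\end{equation}
Take three such primes $r,r',r''$, and form the determinant whose rows are $(1,r,r^2z_r)$ and the corresponding vectors for $r'$ and $r''$. It is divisible by $g$, by \eqref{collinear}, and it is $O(g/R)$, by \eqref{urv}. Hence it is zero. Reducing it modulo $r''$ shows that $r''\mid rz_r-r'z_{r'}$. This last integer is nonzero, since \eqref{collinear} and $0<|r-r'|<g$ give
\[
 u^2rr'(rz_r-r'z_{r'})\equiv bu(r-r')\not\equiv0\pmod g.
\]
It has $O(L)$ prime factors, and the claim follows on fixing $r$ and $r'$.

For fixed $u$ and $r$, the integer $v\ge gy_{10}/r$ lies in one class modulo $g$. So the sum of $1/(rv)$ is $\ll L/(gy_{10})$. Summing over $r$, $R$, and $u$, we find that the sum of $1/a$ is $\ll L^4/(gy_{10})$ for fixed $b$ and $g$. Since $g\mid w(b)$, this case contributes at most $x^{\delta+o(1)}/y_{10}=o(1)$.

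\emph{Case 3: $g>a/y_5$.} Here $A,B,h\le y_5/\varepsilon$. Fix these three integers; then $b$ determines $a$. Let $r\in(y_4,y_3]$ divide $a$, and write $b=ds$ with $s\in(y_2,y_1]$. Since $a-r\,w(a)=-r^2w(a/r)$, the square $r^2$ divides
\begin{align*}
 B(a-r\,w(a))&=Bb+(h-rA)w(b)\\
 &=\big(Bd+(h-rA)w(d)\big)s+(h-rA)d.
\end{align*}
We have $r\nmid h$, as $0<h<r$, and $r\nmid g$. Hence $r$ does not divide $b=a-gh$, and so $r\nmid(h-rA)d$. For fixed $r$ and $d$, the prime $s$ therefore lies in at most one class modulo $r^2$. The sum of $1/b$ is thus
\[
 \ll L\sum_{y_4<r\le y_3}\Big(\frac1{y_2}+\frac L{r^2}\Big)\ll\frac{L^2}{y_4}.
\]
As $g\le a$, this case contributes $\ll x^\delta y_5^3L^2/y_4=o(1)$. This proves \eqref{moment}.

By (R1), $\Sing(a,b)\ll g\,(a-b)/\varphi(a-b)$. Every fixed power of $n/\varphi(n)$ has bounded mean. So the sum of any fixed power of $(a-b)/\varphi(a-b)$, with weights $1/(ab)\le1/((a-b)b)$, is $O(L^2)$. H\"older's inequality and \eqref{moment} now give $\sum\Sing(a,b)^{1+\delta/2}/(ab)\ll L^2$. A second application of H\"older's inequality gives \eqref{UI}.
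\end{proof}

\subsection{Counting equal values}
We need primes in progressions to the moduli $w(b)$, about whose distribution little is known. We use the familiar device of removing the multiples of a few exceptional conductors; compare \cite[Section~2]{AGP}.

\begin{lemma}\label{lemAP}
Fix $\eta>0$. There is a set $\mathcal E$ of positive integers, depending on $x$ and $\eta$, with $|\mathcal E|\le L^{O_\eta(1)}$ and $\sum_{k\in\mathcal E}k^{-1/2}\ll_\eta L^{-20}$, such that
\[
 \sum_{\substack{p\le y\\p\equiv c\bmod k}}\log p=\frac y{\varphi(k)}+O_\eta\Big(\frac y{kL^{20}}\Big)
\]
whenever $\sqrt x\le y\le x$, $k\le y^{2/5}x^{-\eta}$, $\gcd(c,k)=1$, and no element of $\mathcal E$ divides $k$.
\end{lemma}

\begin{proof}
Put $\Delta=50\log L/(\eta L)$. Let $\mathcal E$ consist of the conductors up to $x$ of the primitive characters having a zero with $\Re\rho>1-\Delta$ and $|\Im\rho|\le L^{100}$. The bound for $|\mathcal E|$ follows from \eqref{dens2}. By Siegel's theorem and the classical zero-free region, all elements of $\mathcal E$ exceed any given power of $L$ once $x$ is large. This gives the second bound.

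For $\chi$ modulo $k$, the explicit formula \cite[Chapter~5]{IK} reads
\[
 \sum_{n\le y}\Lambda(n)\chi(n)=1_{\chi=\chi_0}\,y-\sum_{|\Im\rho|\le y}\frac{y^\rho-1}\rho+O(L^2).
\]
Divide the zeros of all these characters into $O(L^2)$ boxes
\[
 \sigma\le\Re\rho<\sigma+1/L,\qquad T\le1+|\Im\rho|<2T.
\]
Put $u=\min(1,\frac52(1-\sigma))$. By \eqref{dens1} and the usual bound for the total number of zeros, a box contains $\ll(kT)^uL^{14}$ zeros. Each contributes $\ll Ly^{1-2u/5}/T$, so the box contributes $\ll yL^{15}T^{u-1}x^{-\eta u}$. For a nonempty box, either $u\ge\Delta$ or $T\gg L^{100}$. In both cases the contribution is $\ll yL^{-35}$. Orthogonality of characters completes the proof, since higher prime powers contribute $O(\sqrt y)$.
\end{proof}

Fix $0<t'<t$, put $I=(t'x,tx]$, and allow constants to depend on $t$ and $t'$. For a pair $(a,b)$, let $N(a,b)$ count the primes $p,q$ with
\[
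 w(a)p+a=w(b)q+b\in I.
\]
Such primes exceed $\sqrt x$, and hence exceed $w(a)$ and $w(b)$. They satisfy $Bq=Ap+h$, so $N(a,b)=0$ unless the pair is admissible. Applying \eqref{Brun} with $K=g|I|/(w(a)w(b))$, for which $x^{2\varepsilon}\ll K\le x$, gives
\begin{equation}\label{crude}
 N(a,b)\ll\frac{x\,\Sing(a,b)}{abL^2}.
\end{equation}
The next lemma supplies an explicit constant on average. For small $b$, it loses the same factor $4$ as the classical bound for twin primes \cite{BD}.

\begin{lemma}\label{lemsieve}
Let $\mathcal A$ be a set of regular integers at most $x^{2/7}$. Writing $a=x^\alpha$ and $b=x^\beta$, we have
\[
 \sum_{\substack{a,b\in\mathcal A\\b<a}}N(a,b)\le\frac{|I|}{L^2}\sum_{\substack{a,b\in\mathcal A\\b<a}}\frac{4\,\Sing(a,b)}{w(a)w(b)(1-\alpha)(1-2\beta)}+o(x).
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. The admissible pairs with $b>ax^{-\eta}$ or $g>L$ have weight $O(\eta)$, by \eqref{moment}. By \eqref{UI} and \eqref{crude}, they contribute $O(\eta^{\delta/3}x)$. The right side of the lemma is $O(x)$. It therefore suffices to prove the bound for the other admissible pairs, with an extra factor $1+O(\eta)$.

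Divide these pairs into blocks by fixing $b$, $g$, and a power $W$ of $1+1/L$ with $W<w(a)\le(1+1/L)W$. There are $O(L^3)$ blocks for each $b$. Within a block, $B$ is fixed and $a\asymp W$. All the relevant primes $p$ lie in one interval $J$, with endpoints $\asymp x/W$ and length $(1+o(1))|I|/W$. For squarefree $d$ coprime to $Ah$, put
\[
 X_a(d)=\sum_{\substack{p\in J\\Bd\mid Ap+h}}\log p,\qquad E_a(d)=X_a(d)-\frac{|J|}{\varphi(Bd)}.
\]
The condition on $p$ describes one reduced class modulo $Bd$.

Apply the linear sieve to $q=(Ap+h)/B$, with
\[
 D=x^{1/2-\eta}/b,\qquad\mathcal P=\{\ell<\sqrt D:\ell\nmid Ah\},\qquad\gamma(d)=\varphi(B)/\varphi(Bd).
\]
If $2\in\mathcal P$, then $2\mid B$ and $\gamma(2)=\frac12$, as required. From \eqref{linear} we get
\[
 N(a,b)\le\frac{1+o(1)}{\log(x/a)}\bigg(\frac{2|I|\,\Sing(a,b)}{w(a)w(b)\log D}+\Big|\sum_d\lambda_dE_a(d)\Big|\bigg).
\]
The first term is the desired one. We must show that the remainders add up to $o(x)$. Put $E_a^*(k)=\sum_{u\mid k}\mu(k/u)\,uE_a(u)$, and define $X_a^*(k)$ from $X_a$ in the same way. Then $dE_a(d)=\sum_{k\mid d}E_a^*(k)$, so that
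\begin{equation}\label{remainder}
 \sum_d\lambda_dE_a(d)\ll L\sum_{k\le D}\frac{|E_a^*(k)|}k.
\end{equation}
Here and below, the arguments of $E_a$ and $E_a^*$ are squarefree and coprime to $Ah$.

\emph{The terms with $k\le x^{\eta/2}$.} These contribute $\ll L^2\sum_{u\le x^{\eta/2}}|E_a(u)|$ to \eqref{remainder}. We have $Bu\ll x^{2/7-\eta/2}$, and the endpoints of $J$ are $\gg x^{5/7}$. Lemma~\ref{lemAP}, with $\eta/3$ in place of $\eta$, gives $E_a(u)\ll x/(aBuL^{20})$ unless an element of $\mathcal E$ divides $w(b)u$. In that event we use the trivial bound $E_a(u)\ll xL/(aBu)$. By \eqref{divides},
\[
 \sum_{m\in\mathcal E}\sum_{u\le x}\ \sum_{\substack{b\text{ regular}\\m\mid w(b)u}}\frac1{ub}
 \ll\sum_{m\in\mathcal E}\sum_{u\le x}\frac1u\Big(\frac L{y_2}+\frac{L^2\gcd(m,u)}m\Big)\ll L^{-17}.
\]
Since $1/B\ll L/b$, the total over all pairs is $O(xL^{-12})$.

\emph{The terms with $k>x^{\eta/2}$.} We have
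\[
 0\le X_a^*(k)-E_a^*(k)=\frac{|J|}{\varphi(B)}\prod_{\ell\mid k}(\ell\gamma(\ell)-1)\le\frac{|J|}{\varphi(B)\varphi(k)}.
\]
So replacing $E_a^*$ by $X_a^*$ costs $x^{1-\eta/2+o(1)}$ in total.

Fix a block and a dyadic range $K<k\le2K$, where $x^{\eta/2}\le K\le D$. For $0\le c<B$, let $n_c$ count the $a$ in the block with $B\mid Ac+h$. Write $\mathrm r_k(n)=\sum_{u\mid\gcd(k,n)}\mu(k/u)u$ for Ramanujan's sum, and put
\[
 T_c(k,j)=\sum_{\substack{p\in J\\p\equiv c\bmod B}}\mathrm r_k\Big(\frac{p-c}B-j\Big)\log p.
\]
For $a$ counted by $n_c$, we have $X_a^*(k)=T_c(k,j)$, where $j$ is the residue modulo $k$ with $Bk\mid A(c+Bj)+h$. Let $n_c(k,j)$ be the number of these $a$ that give the residue $j$.

Expand $\mathrm r_k$ in primitive additive characters, and put $Y=x/(WB)$. Orthogonality in $j$ and \eqref{large} give
\[
 \sum_{K<k\le2K}\ \sum_{j\bmod k}|T_c(k,j)|^2\ll L^2K(Y+K^2)Y.
\]
If distinct $a,a'$ are both counted by $n_c(k,j)$, then $k\mid Ah'-A'h$. This integer is nonzero, since $h/A$ and $h'/A'$ are in lowest terms and $h\ne h'$. The divisor bound gives
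\[
 \sum_{K<k\le2K}\ \sum_{j\bmod k}n_c(k,j)^2\ll Kn_c+x^{o(1)}n_c^2.
\]
We have $\sum_cn_c\ll W$, and hence $\sum_c\sqrt{n_c}\ll\sqrt{BW}$. By the Cauchy--Schwarz inequality,
\begin{align*}
 \sum_a\sum_{K<k\le2K}\frac{|X_a^*(k)|}k
 &\ll x^{o(1)}\sum_c\Big(\sqrt{n_c}+\frac{n_c}{\sqrt K}\Big)\big(Y+K\sqrt Y\big)\\
 &\ll\frac{x^{1+o(1)}}B\bigg(\sqrt{\frac BW}+\frac{KB}{\sqrt x}+\frac1{\sqrt K}+\sqrt{\frac{KBW}x}\bigg).
\end{align*}
Each of the four terms in parentheses is $O(x^{-\eta/4})$. Summing over $K$ and the blocks, and using $1/B\ll L/b$, gives $x^{1-\eta/4+o(1)}$.
\end{proof}

\begin{lemma}\label{lemwindow}
Fix $0<t'<t$, $i\in\{0,1\}$, and an integer $k\ge1$. Let $\mathcal C$ be the set of integers $2\le c\le100$ with $P(c)\le5$ and $f(c)\ge t$. Put $\theta_c=\frac12$ for odd $c$ and $\theta_c=i$ for even $c$, and define
\[
 S_d=\sum_{c\in\mathcal C,\ d\mid c}\frac{\theta_c}{w(c)+0.047c},\qquad
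 Q=S_1^2+\frac{S_3^2}2+\frac{S_5^2}4+\frac{S_{15}^2}8.
\]
Then at least $(\Psi+o(1))|I|$ integers $m\in I$ with $m\equiv i\pmod2$ have the form $w(n)$ with $n\le x$, where
\[
 \Psi=\frac{0.1794\,kS_1-0.0748\,Q}{k(k+1)}.
\]
\end{lemma}

\begin{proof}
The event that the $5$-smooth part $2^{j_2}3^{j_3}5^{j_5}$ of $\mathbf a$ equals $c$ has probability $4/(15c)$. Given this event, \eqref{meanF} shows that $F$ has mean less than $f(c)+0.047$. By Jensen's inequality, we may choose $\kappa_c\in(0,1]$ with
\[
 \kappa_c\,\E(1/F\mid c)=\frac1{f(c)+0.047}.
\]
Consider the following conditions on $a$: its $5$-smooth part $c$ lies in $\mathcal C$, the fractional part $\{\log a\}$ is less than $\kappa_c$, and $w(a)+a\equiv i\pmod2$. Put $\Phi(a)=1/f(a)$ if they hold, and $\Phi(a)=0$ otherwise. Let $\mathcal A$ be the set of regular $a\le x^{2/7}$ satisfying them. For $m\in I$, let $R(m)$ count the representations $m=w(a)p+a$ with $a\in\mathcal A$. In any such representation, $m=w(ap)$ and $m\equiv i\pmod2$. Also $ap\le x$, because $w(a)\ge ta$.

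Give each $a=x^\alpha\le x^{2/7}$ the mass $1/(aL)$. By Lemma~\ref{lemlaw} and partial summation, the resulting measure on
\[
 \big(\alpha,\ \{\log a\},\ (f(a),a,w(a))\big)
\]
converges weakly to the product of Lebesgue measure on $[0,\frac27]$, Lebesgue measure on $[0,1]$, and the law of $(F,\mathbf a,\mathbf w)$. We also write $\Phi$ for the corresponding random variable. It is bounded by $1/t$ and almost everywhere continuous. Given $c$, the parity condition has probability $\theta_c$ and is independent of $F$. Hence
\begin{equation}\label{Phimean}
 \E(\Phi\,1_{d\mid\mathbf a})=\tfrac4{15}S_d\qquad(d\mid15).
\end{equation}

\emph{The first moment.} Each $a\in\mathcal A$ gives $(1+o(1))|I|/(w(a)(1-\alpha)L)$ representations. Since $\int_0^{2/7}d\alpha/(1-\alpha)=\log\frac75$ and $\frac4{15}\log\frac75>0.0897$, Lemma~\ref{lemregular} gives
\begin{equation}\label{first}
 \frac1{|I|}\sum_{m\in I}R(m)\ge0.0897\,S_1-O\Big(\frac1{\log(1/\varepsilon)}\Big)+o(1),
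\end{equation}
where the implied constant is independent of $\varepsilon$.

\emph{The second moment.} Let $\phi_{a,\ell}$ be the probability density on $\Z_\ell$ of $w(a)U+a$, where $U$ is uniform on $\Z_\ell^\times$. Put $\sigma_\ell=\int_{\Z_\ell}\phi_{a,\ell}\,\phi_{b,\ell}$. We check that $\Sing(a,b)=\prod_\ell\sigma_\ell$. Let $\ell^j\parallel g$. If $\ell^j\nmid a-b$, the two densities have disjoint supports. Otherwise, assuming by symmetry that $\ell\nmid B$, a change of variables gives
\[
 \sigma_\ell=\ell^j\,\frac\ell{\ell-1}\,\mathbb P(\ell\nmid AU+h),
\]
which is the required factor.

Fix a large $z$, and put $\Sing_z=\prod_{\ell\le z}\sigma_\ell$. For a pair, let $Z$ be the sum of $1/\ell$ over the primes $\ell>z$ dividing $w(a)w(b)(a-b)$. By \eqref{divides}, and a trivial estimate for the factor $a-b$, the sum of $Z/(abL^2)$ over all pairs is $O(1/z)+o(1)$. Together with Lemma~\ref{lemgcd}, this shows that the admissible pairs with $Z>z^{-1/2}$, $g>z$, or $\Sing>z$ have weight $O(z^{-1/2})$. By \eqref{UI}, their contribution to the bound of Lemma~\ref{lemsieve} is $O(z^{-\delta/6}x)$. All other pairs satisfy
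\[
 \Sing\le(1+O(z^{-1/2}))\min(\Sing_z,z).
\]
The function $\min(\Sing_z,z)$ is bounded and almost everywhere continuous. We may therefore drop the regularity condition, pass to the limiting law, and then let $z\to\infty$. This gives
\begin{equation}\label{second}
 \limsup_{x\to\infty}\frac1{|I|}\sum_{m\in I}R(m)(R(m)-1)\le\nu\,\sup_{z\ge5}\E(\Phi\Phi'\Sing_z),
\end{equation}
where the prime marks an independent copy, and
\[
 \nu=\iint\limits_{0<\beta<\alpha<2/7}\frac{8\,d\alpha\,d\beta}{(1-\alpha)(1-2\beta)}=\int_0^{0.4}\frac{4\log(1+u)}{u+0.3}\,du<0.5223.
\]
The last bound follows on replacing $\log(1+u)$ by its Taylor polynomial of degree five.

Condition on all $j_\ell$ and $j_\ell'$, and on $\Phi\Phi'\ne0$. The $\sigma_\ell$ are then independent. For odd $\ell$, the variable $\mathbf w_\ell U+\mathbf a_\ell$ is uniform on $\Z_\ell$ if $j_\ell=0$, and on $\Z_\ell^\times$ if $j_\ell\ge1$. For $\ell=2$, it is uniform on $i+2\Z_2$. So $\sigma_2$ has conditional mean $2$. For odd $\ell$, the conditional mean of $\sigma_\ell$ is $1+1/(\ell-1)$ if $j_\ell,j_\ell'\ge1$, and is $1$ otherwise. Expanding the product gives
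\[
 \E(\Phi\Phi'\Sing_z)\le2\sum_{d\text{ odd}}\frac{\mu^2(d)}{\varphi(d)}\,\E(\Phi\,1_{d\mid\mathbf a})^2.
\]
Write $d=d_0d_1$, with $d_0\mid15$ and $\gcd(d_1,30)=1$. Conditioning on $j_\ell\ge1$ stochastically increases the contribution of $\ell$ to $F$. Hence \eqref{Phimean} gives $\E(\Phi\,1_{d\mid\mathbf a})\le\frac4{15}S_{d_0}/d_1$. Since
\[
 \prod_{\ell\ge7}\Big(1+\frac1{\ell^2(\ell-1)}\Big)<1.006,
\]
the right side of \eqref{second} is at most $0.5223\cdot2\cdot(\frac4{15})^2\cdot1.006\,Q\le0.0748\,Q$.

Finally, we use the inequality of Dawson and Sankoff \cite{DS}. For integers $R\ge0$ we have $(R-k)(R-k-1)\ge0$, and therefore
\[
 1_{R>0}\ge\frac{2kR-R(R-1)}{k(k+1)}.
\]
Sum this over $m\in I$, insert the two moment bounds, and let $\varepsilon\to0$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thmmain}
We have
\[
 0.06<\liminf_{x\to\infty}\frac{V(x)}x\le\limsup_{x\to\infty}\frac{V(x)}x<0.48.
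\]
\end{theorem}

\begin{proof}
For the lower bound, apply Lemma~\ref{lemwindow} to each row of the following table. The entries for $S_1$ and $\Psi$ are lower bounds, and those for $Q$ are upper bounds. An entry $t'=0$ means that $t'$ is taken arbitrarily small.
\[
\begin{array}{c|cc|rr|c|c}
 i&t'&t&S_1&Q&k&\Psi\\\hline
 1&5/6&31/30&0.030&0.002&1&0.0026\\
 1&7/10&5/6&0.220&0.074&1&0.0169\\
 1&7/12&7/10&0.387&0.193&1&0.0274\\
 1&1/2&7/12&0.603&0.486&1&0.0359\\
 1&9/20&1/2&1.640&2.872&2&0.0622\\
 1&1/3&9/20&1.824&3.573&2&0.0645\\
 1&1/4&1/3&2.418&6.657&3&0.0669\\
 1&1/5&1/4&3.428&12.644&4&0.0757\\
 1&1/8&1/5&3.882&16.183&4&0.0787\\
 1&1/16&1/8&4.609&22.355&5&0.0820\\
 1&0&1/16&5.531&32.230&5&0.0850\\\hline
 0&1/3&8/15&0.057&0.007&1&0.0048\\
 0&1/5&1/3&0.511&0.395&1&0.0310\\
 0&1/9&1/5&0.947&1.111&1&0.0433\\
 0&1/27&1/9&1.298&2.153&2&0.0507\\
 0&0&1/27&1.748&3.818&2&0.0569
\end{array}
\]
Different rows count disjoint sets of values. The sum of $(t-t')\Psi$ exceeds $0.04529$ over the rows with $i=1$, and exceeds $0.01480$ over those with $i=0$. The total exceeds $0.06$.

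For the upper bound, we count all odd integers up to $x/2$ and all even integers up to $x/9$. We bound the number of remaining values by the number of $n\le x$ that produce them. By Lemma~\ref{lemlaw}, $n/x$ is asymptotically uniform on $[0,1]$ and independent of $(f(n),w(n)\bmod2)$. With $h_t(y)=\max(0,1-t/y)$, it follows that
\begin{equation}\label{upper}
 \limsup_{x\to\infty}\frac{V(x)}x\le\frac14+\frac1{18}+\E\big(h_{1/2}(F)1_{2\nmid\mathbf w}\big)+\E\big(h_{1/9}(F)1_{2\mid\mathbf w}\big).
\end{equation}
If $T\ge0$ is a random variable with mean at most $\tau$, then
\[
 \E\,h_t(y+T)\le H_t(y,\tau):=\begin{cases}1-t/(y+\tau)&\text{if }y\ge t,\\ \tau/(\sqrt t+\sqrt{t-y})^2&\text{if }0\le y<t.\end{cases}
\]
The first case is Jensen's inequality. The second follows on taking $v=y+T-t$ in the inequality $(v+t)(v+t-y)\ge v(\sqrt t+\sqrt{t-y})^2$.

The event $j_3=1$ has probability $2/9$. By \eqref{meanF}, the primes $\ell\ge5$ contribute less than $0.081$ to the mean of $F$. Given $j_3\ne1$, the prime $3$ contributes a further $1/84$. Suppose that we condition on an event depending only on the variables at $2$, on which the prime $2$ contributes at most $y$ to $F$. Then the conditional mean of $h_t(F)$ is at most
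\[
 M_t(y)=\tfrac29H_t(y+\tfrac13,\,0.081)+\tfrac79H_t(y,\,0.093).
\]
The events $j_2=1$, $j_2=2$, and $j_2\ge3$ have probabilities $\frac14$, $\frac18$, and $\frac18$, and $\mathbf w$ is odd on each of them. The event $j_2=0$ splits by the parity of $\mathbf w$ into two events of probability $\frac14$. For $y=\frac12,\frac14,\frac18,0$, the value $M_{1/2}(y)$ is less than $0.223$, $0.105$, $0.064$, $0.051$, respectively. Also $M_{1/9}(0)<0.326$. So the right side of \eqref{upper} is less than
\[
 \frac14+\frac1{18}+\frac{0.223}4+\frac{0.105+0.064}8+\frac{0.051+0.326}4<0.477.\qedhere
\]
\end{proof}

\begin{theorem}\label{thmsubsets}
For every $\kappa>0$ there is $c(\kappa)>0$ such that, for $x>x_0(\kappa)$, the following holds. If $\mathcal S$ is a set of at least $\kappa x$ integers $n\le x$ with $P(n)>\sqrt x$, then $|w(\mathcal S)|\ge c(\kappa)x$. The same conclusion holds for every set $\mathcal S$ of at least $(1-\log2+\kappa)x$ positive integers up to $x$.
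\end{theorem}

\begin{proof}
Write each $n\in\mathcal S$ as $ap$, with $p=P(n)>\sqrt x$. Each $a$ occurs $O(x/(aL))$ times. By Lemma~\ref{lemregular}, we can choose $\varepsilon=\varepsilon(\kappa)$ so that the set $\mathcal S'$ of $n\in\mathcal S$ with $n>\varepsilon x$ and $a$ regular has at least $\kappa x/2$ elements. By (R1), $w(\mathcal S')\subset I=(\varepsilon^2x,2x/\varepsilon]$.

Two elements of $\mathcal S'$ with the same $a$ and the same value of $w$ are equal. So, by \eqref{crude} and \eqref{UI}, the number of $(n,n')\in\mathcal S'\times\mathcal S'$ with $w(n)=w(n')$ is at most
\[
 x+2\sum_{(a,b)}N(a,b)\ll_\kappa x.
\]
The Cauchy--Schwarz inequality gives $|w(\mathcal S')|\gg_\kappa x$. The last assertion follows because $(\log2+o(1))x$ integers $n\le x$ have $P(n)>\sqrt x$.
\end{proof}

\begin{theorem}\label{thmiterate}
We have $|\{w(w(n)):2\le n\le x\}|\gg x$.
\end{theorem}

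\begin{proof}
We use Chebyshev's method, as applied to shifted primes by Goldfeld \cite{Goldfeld}. Let $a\le x^{1/10}$ satisfy $0.1<f(a)<0.9$. By Lemma~\ref{lemlaw}, the sum of $1/a$ over these $a$ is $\gg L$. Put $y=x/a$, and put $m_p=w(a)p+a$ for $p\le y$. Then $m_p\le x$, and $\sum_{p\le y}\log m_p=(1+o(1))L\pi(y)$, uniformly in $a$.

Write $\log m_p=\sum_{k\mid m_p}\Lambda(k)$. For each $k$, the primes $p$ with $k\mid m_p$ lie in at most one class modulo $k$. By the Bombieri--Vinogradov theorem, the $k\le x^{0.44}$ contribute at most $(0.44+o(1))L\pi(y)$. For $x^{0.44}<k\le\sqrt x$ we have $2\log y/\log(y/k)\le4.5$. By the Brun--Titchmarsh inequality, these $k$ contribute at most $(0.27+o(1))L\pi(y)$. The prime powers $k\in(\sqrt x,x]$ that are not primes contribute $\ll L\sum_k(y/k+1)=o(y)$.

The primes $k>\sqrt x$ therefore contribute at least $0.28L\pi(y)$. Hence at least $\pi(y)/4$ primes $p\in(\sqrt x,y]$ have $P(m_p)>\sqrt x$. Summing over $a$, we obtain a set $\mathcal S$ of $\gg x$ integers $n=ap\le x$ with
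\[
 P(n)>\sqrt x,\qquad w(n)\le x,\qquad P(w(n))>\sqrt x.
\]
Apply Theorem~\ref{thmsubsets} first to $\mathcal S$ and then to $w(\mathcal S)$.
\end{proof}

\section{Conclusion}
The natural goal is an asymptotic formula for $V(x)$, and we have not reached it. Lemma~\ref{lemlaw} suggests that an integer near $tx$, with residues described by $m\in\prod_\ell\Z_\ell$, has on average
\[
 \lambda(t,m)=\E\bigg(\frac{1_{F\ge t}}F\prod_{\ell:\,j_\ell\ge1}\frac{\ell\,1_{\ell\nmid m}}{\ell-1}\bigg)
\]
preimages up to $x$. A Poisson model, like that of Pollack and Pomerance \cite{PP} for $\sigma(n)-n$, then predicts
\[
 \lim_{x\to\infty}\frac{V(x)}x=\int_0^\infty\!\!\int\big(1-e^{-\lambda(t,m)}\big)\,dm\,dt,
\]
where $dm$ is Haar probability measure. This is only a heuristic. Our argument falls short of it in two ways. The sieve gives an upper bound for the second moment, whereas a Poisson law calls for asymptotic information on all moments. Also, we have no bound of the right order for equal values among the integers $n\le x$ with $P(n)\le\sqrt x$. Removing the condition $P(n)>\sqrt x$ from Theorem~\ref{thmsubsets} would extend Theorem~\ref{thmiterate} to every fixed iterate of $w$.

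\subsection*{AI disclosure}
This paper was written by an AI model. The numerical values were computed from the displayed formulas without software.

\end{document}
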